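\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\diam}{diam}

\title{A short proof that the Moore bound is asymptotically attained}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $n_k(d)$ denote the largest number of vertices in a graph with diameter at most $k$ and no degree above $d$. Cames van Batenburg and Korsky recently settled a conjecture of Bollob\'as by showing that
$$\lim_{d\to\infty}\frac{n_k(d)}{d^k}=1$$
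for each fixed $k$. We give a shorter, self-contained proof. We keep their graphs, whose vertices are chains of even-dimensional subspaces of $\mathbb F_q^{\,2k+1}$, but bound the diameter with a greedy rule and one inequality between dimensions. This removes both of the results on which their diameter bound rests: the existence of a common basis for two flags, and the theorem on odd--even transposition sorting.
\end{abstract}

\section{Introduction}

How large can a graph be if each vertex has at most $d$ neighbors and any two vertices are within distance $k$? Writing $|G|$ for the order of a graph $G$ and $\Delta(G)$ for its maximum degree, the question asks for
$$n_k(d):=\max\{|G|:\Delta(G)\le d,\ \diam G\le k\}.$$
Counting the paths that leave a given vertex yields the \emph{Moore bound}
\begin{equation}\label{eq:moore}
  n_k(d)\le 1+d+d(d-1)+\cdots+d(d-1)^{k-1},
\end{equation}
whose right side is $(1+o(1))d^k$ for fixed $k$. When $d\ge3$ and $k\ge2$, equality requires $k=2$ and $d\in\{3,7,57\}$~\cite{HS,BI,Dam}. The survey~\cite{MS} describes the history of the problem.

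Bollob\'as~\cite{Bol} conjectured that the leading term of~\eqref{eq:moore} is nevertheless correct. For a long time the only nontrivial diameters for which $n_k(d)/d^k$ was known to come arbitrarily close to $1$ were $2$, $3$ and $5$, where generalized polygons are available~\cite{Del}. For large $k$, the best general result was the lower bound $(0.629\,d)^k$ of Canale and G\'omez~\cite{CG}, valid for infinitely many $d$. In 2026, Cames van Batenburg and Korsky proved the conjecture in its strongest form.

\begin{theorem}[\cite{CK}]\label{thm:vertex}
If $k\ge1$ is fixed, then
$$\lim_{d\to\infty}\frac{n_k(d)}{d^k}=1.$$
\end{theorem}

Their graphs are built from flags in $\mathbb F_q^{2k+1}$. The order and degree are easy to estimate, and the substance of the proof is the bound on the diameter. For this they extend two vertices to complete flags and quote a fact from the theory of buildings~\cite{AB} to find a basis adapted to both. They then quote the theorem that odd--even transposition sorting orders $t$ items in $t$ rounds (see~\cite{ACG}), and translate the sorting process back into a path. Isham, Lakhotia, Monroe and Petrini~\cite{ILMP} have since derived further asymptotically optimal families from the same flags, by taking polarity quotients and products.

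We use the same graphs, and our contribution is a direct proof of the diameter bound. It rests on one observation. Between two nested subspaces whose dimensions differ by two, there is a subspace that is closer than the farther of the two to \emph{every} member of a given chain. Choosing such a subspace in each gap of the current flag lowers an explicit bound on the distances to the target by one, and after $2k$ rounds the target is reached. No basis, permutation or sorting theorem is involved, and the only linear algebra needed is the formula for $\dim(U+W)$. As in~\cite{CK}, the prime number theorem provides a field of the right size. Remark~\ref{rem:primes} shows how to do without that as well.

The tools we use are classical. The distance between subspaces is the rank metric of a modular lattice~\cite{Bir}. The subspace chosen in each gap comes from the Schreier--Zassenhaus refinement of one chain by another. In the language of buildings it is a projection onto a panel~\cite{AB}, and in a common basis it would correspond to one comparison of the sort used in~\cite{CK}. Distances between flags when only one subspace may change at a time were determined by Abels~\cite{Abels}.

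For completeness we also treat the edge version, which goes back to Erd\H{o}s and Ne\v{s}et\v{r}il~\cite{Erdos}. Let $h_\ell(d)-1$ be the largest number of edges in a graph of maximum degree at most $d$ whose line graph has diameter at most $\ell$. The next statement, which confirms a conjecture from~\cite{CCJK}, is deduced in~\cite{CK} from the regularity and other properties of the flag graphs. We obtain it from the statement of Theorem~\ref{thm:vertex} alone.

\begin{corollary}[\cite{CK}]\label{cor:edge}
If $\ell\ge2$ is fixed, then
$$\liminf_{d\to\infty}\frac{h_\ell(d)}{d^\ell}\ge1.$$
\end{corollary}

\section{Greedy routes between partial flags}

Fix $k\ge1$ and a vector space $V$ of dimension $t=2k+1$. The distance between subspaces $U$ and $W$ of $V$ is
$$\rho(U,W):=\dim(U+W)-\dim(U\cap W).$$
It is at most $t$, it vanishes only if $U=W$, and it equals $|\dim U-\dim W|$ if one space contains the other. Since $\dim(U+W)+\dim(U\cap W)=\dim U+\dim W$, we also have
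\begin{align}
  \rho(U,W)&=\dim U+\dim W-2\dim(U\cap W),\label{eq:meet}\\
  \rho(U,W)&=2\dim(U+W)-\dim U-\dim W.\label{eq:join}
\end{align}

\begin{lemma}\label{lem:step}
Let $A\subset C$ be subspaces with $\dim C=\dim A+2$, and let $\mathcal T$ be a chain of subspaces. Some subspace $B$ strictly between $A$ and $C$ satisfies
$$\rho(B,T)\le\max\{\rho(A,T),\rho(C,T)\}-1\qquad\text{for all }T\in\mathcal T.$$
\end{lemma}

\begin{proof}
The spaces $A+(T\cap C)$ with $T\in\mathcal T$ form a chain between $A$ and $C$, so at most one of them differs from both $A$ and $C$. Let $B$ be that space if it exists, and any space strictly between $A$ and $C$ otherwise. Then $B$ is comparable with each $A+(T\cap C)$.

If $A+(T\cap C)\subseteq B$, then $B\cap T=C\cap T$, and~\eqref{eq:meet} gives $\rho(B,T)=\rho(C,T)-1$.

If $B\subseteq A+(T\cap C)$, then $B+T=A+T$, and~\eqref{eq:join} gives $\rho(B,T)=\rho(A,T)-1$.
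\end{proof}

An \emph{even flag} and an \emph{odd flag} are, respectively, chains of subspaces
$$0=X_0\subset X_2\subset\cdots\subset X_{2k}
\qquad\text{and}\qquad
Y_1\subset Y_3\subset\cdots\subset Y_{2k+1}=V,$$
where a subscript always gives the dimension. They are \emph{compatible} if
$$X_0\subset Y_1\subset X_2\subset\cdots\subset X_{2k}\subset Y_{2k+1}.$$

\begin{lemma}\label{lem:route}
Any two even flags $X$ and $T$ are joined by a sequence $X=X^0,X^1,\ldots,X^{2k}=T$ of alternately even and odd flags in which consecutive terms are compatible.
\end{lemma}

\begin{proof}
We construct the flags $X^s$ in turn so that
\begin{equation}\label{eq:invariant}
  \rho(X^s_i,T_j)\le\max\{|i-j|,\ t-s\}
  \qquad\text{for all members $X^s_i$ of $X^s$ and $T_j$ of $T$.}
\end{equation}
This holds for $X^0=X$, because no distance exceeds $t$.

Suppose that $X^s$ has been constructed, and consider each dimension $i\in\{0,\ldots,t\}$ that does not occur in it. If $i=0$ or $i=t$, let $X^{s+1}_i$ be $0$ or $V$; its distance from $T_j$ is $|i-j|$. Otherwise, let $X^{s+1}_i$ be the space that Lemma~\ref{lem:step} provides for $X^s_{i-1}\subset X^s_{i+1}$ and the chain $T$. By~\eqref{eq:invariant}, both $X^s_{i-1}$ and $X^s_{i+1}$ are within distance $\max\{|i-j|+1,\ t-s\}$ of $T_j$, so
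$$\rho(X^{s+1}_i,T_j)\le\max\{|i-j|,\ t-s-1\}.$$
The new spaces interlace the old ones. They therefore form a flag $X^{s+1}$ that is compatible with $X^s$ and satisfies~\eqref{eq:invariant}.

For $s=2k$ and $j=i$, inequality~\eqref{eq:invariant} reads $\rho(X^{2k}_i,T_i)\le1$. This distance is even by~\eqref{eq:meet}, so it is zero. Hence $X^{2k}=T$.
\end{proof}

\section{The halved flag graphs}

Now let $V=\mathbb F_q^{2k+1}$ for a prime power $q$. The graph $H_{k,q}$ of~\cite{CK} has the even flags as its vertices, and two distinct even flags are adjacent when some odd flag is compatible with both. The following three inequalities are all that the theorem requires.

\begin{proposition}\label{prop:H}
The graph $H_{k,q}$ satisfies
$$|H_{k,q}|\ge q^{2k^2},\qquad \Delta(H_{k,q})<(q+1)^{2k},\qquad \diam H_{k,q}\le k.$$
\end{proposition}

\begin{proof}
\emph{Order.}
The space $\mathbb F_q^m$ has at least $q^{2(m-2)}$ two-dimensional subspaces, since the $2\times m$ matrices $(I_2\mid M)$ have distinct row spaces. An even flag is built by successively choosing a two-dimensional subspace $X_{i+2}/X_i$ of $V/X_i$, and these quotients have dimensions $m=2k+1,2k-1,\ldots,3$. The number of even flags is thus at least $q^{2(1+3+\cdots+(2k-1))}=q^{2k^2}$.

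\emph{Degree.}
A flag $X$ of either parity has $k$ gaps $X_{i-1}\subset X_{i+1}$. A compatible flag is specified by choosing in each gap one of the $q+1$ one-dimensional subspaces of $X_{i+1}/X_{i-1}$. So $X$ is compatible with $(q+1)^k$ flags, and two such steps lead from a vertex to at most $(q+1)^{2k}$ vertices, itself included.

\emph{Diameter.}
In Lemma~\ref{lem:route}, consecutive terms of $X^0,X^2,\ldots,X^{2k}$ are equal or adjacent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vertex}]
For large $d$, take the largest prime $q$ with $(q+1)^{2k}\le d$. By the prime number theorem, the largest prime up to $x$ is $(1-o(1))x$, so $q^{2k}=(1-o(1))d$. Proposition~\ref{prop:H} now gives
$$n_k(d)\ge q^{2k^2}=(1-o(1))d^k,$$
and~\eqref{eq:moore} is the matching upper bound.
\end{proof}

\begin{remark}\label{rem:primes}
The prime number theorem can be avoided by combining two fields, a device used in~\cite{ILMP} to obtain more degrees. Take pairs consisting of a vertex of $H_{k,q}$ and a vertex of $H_{k,r}$, and join two distinct pairs if they are equal or adjacent in each coordinate. This graph has diameter at most $k$, and Proposition~\ref{prop:H} shows that
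$$n_k(d)\ge(qr)^{2k^2}\qquad\text{whenever}\qquad (q+1)(r+1)\le d^{1/(2k)}.$$
Fix $\varepsilon>0$ and an integer $m\ge1$ with $2^{-m}\le\varepsilon$. As $\log_23$ is irrational, finitely many of the numbers $b\log_23$ with $b\ge m$ suffice to meet every interval of length $\log_2(1+\varepsilon)$ modulo $1$. For every large $x$ there are therefore integers $a,b\ge m$ with $x/(1+\varepsilon)\le2^a3^b\le x$. Taking $x=d^{1/(2k)}/(1+\varepsilon)^2$, $q=2^a$ and $r=3^b$ gives $n_k(d)\ge(1+\varepsilon)^{-6k^2}d^k$ for all large $d$.
\end{remark}

\section{The edge version}

We use the bipartite doubling from~\cite[Section~4]{CK}, with a count of walks in place of regularity.

\begin{proof}[Proof of Corollary~\ref{cor:edge}]
Put $k=\ell-1$, and let $H$ be a graph of order $N=n_k(d-1)$ with $\Delta(H)\le d-1$ and $\diam H\le k$. Let $G$ be the bipartite graph on two copies of the vertex set of $H$ in which vertices of different copies are joined if they are equal or adjacent in $H$. Then $\Delta(G)\le d$. A path in $H$ can be padded with stationary steps to have length exactly $k$. Hence the walks of length $k$ from any vertex $u$ of $G$ reach all $N$ vertices of one of the two parts.

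Every edge has an end in that part, so it is within distance $k+1=\ell$ in the line graph of every edge at $u$. As $u$ is arbitrary, the line graph has diameter at most $\ell$. Moreover, there are at most $\deg(u)\,d^{k-1}$ walks of length $k$ from $u$, so $\deg(u)\ge N/d^{k-1}$. Summing over one part and applying Theorem~\ref{thm:vertex}, we get
$$h_\ell(d)>|E(G)|\ge\frac{N^2}{d^{k-1}}=(1+o(1))d^{\ell}.\qedhere$$
\end{proof}

\paragraph{Tool and computational resource disclosure.}
This note was written by an AI language model. The proofs use no computer calculation and have not been formalized.

\end{document}
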